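# Universal matching of stress, momentum, and Green–Kubo viscosities in two-dimensional fluctuating hydrodynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** The viscosity of a two-dimensional fluid depends on both the scale and the method of measurement. For the nonlinear equations of incompressible fluctuating hydrodynamics, at any bare viscosity, we prove that the squares of three measured viscosities differ at large scales by universal constants. The viscosity defined by shear stress correlations and the one defined by momentum relaxation satisfy $\eta_*(k)^2-\eta_{\rm M}(k)^2\to\rho k_{\rm B}T/16\pi$, so they are not equal, as had been conjectured. The Green–Kubo viscosity of a box of side $L$ matches $\eta_*(k)$ at $k=2.5366\ldots\times2\pi/L$. At the ultraviolet cutoff, $\eta_*$ strictly exceeds the bare viscosity, and we bound the excess from both sides.

## I. Introduction

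A transport coefficient is normally a material constant. One number governs both stress fluctuations and the decay of a flow, in a container of any size. Two-dimensional fluids are an exception. Thermal motion produces long-time tails [1], and the viscosity grows without bound with the length scale.

Fluctuating hydrodynamics describes this growth with a bare viscosity $\eta_0$ and a cutoff wavenumber $\Lambda$. The one-loop renormalization group predicts $\eta^2\simeq\eta_0^2+(\rho k_{\rm B}T/8\pi)\log(\Lambda/k)$ [2], and recent simulations of the stochastic equations have tested predictions of this kind [3,4]. The formula does not say which $k$ belongs to a given measurement, since the constant inside the logarithm depends on the infrared regularization [4]. Rigorous work on these equations has treated the limit in which the coupling vanishes as the scale grows [5,6]. At fixed coupling, leading asymptotics have been proved for driven scalar fields [7] and for a tracer in a random flow [8]. A leading-order law cannot determine the missing constant.

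Yokota, Itami, and Sasa [9] introduced a viscosity $\eta_*(k)$ built from finite-wavevector stress correlations and proposed three relations for it. They found in molecular dynamics that $\eta_*(2\pi\sqrt2/L)$ is close to the Green–Kubo viscosity $\eta_{\rm R}(L)$. They identified $\eta_*(\Lambda)$ with $\eta_0$ by dropping the nonlinear term. They also conjectured that $\eta_*(k)$ agrees with the viscosity obtained from momentum relaxation.

In this paper, we settle these three relations for the nonlinear stochastic equations, with no small parameter in the model. The main difficulty is precision. Each viscosity diverges like the square root of a logarithm, whereas their differences vanish like the inverse of that square root. We show that all short-wavelength fluctuations, including the strongly coupled ones, contribute one common number to every measurement. The remaining fluctuations are weakly coupled and can be evaluated with controlled errors.

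## II. Setup

We consider an incompressible isothermal fluid of density $\rho$ in a periodic square of side $L$. The velocity modes have wavevectors in $(2\pi/L)\mathbb Z^2$ with $0<|\mathbf k|\le\Lambda=2\pi/a_{\rm uv}$, and obey

$$\rho\,\partial_t\tilde v_a=-i\sum_bk_b\tilde\Pi_{ab},\tag{1}$$

$$\tilde\Pi_{ab}=\rho\,\widetilde{v_av_b}+\tilde p\,\delta_{ab}-i\eta_0(k_a\tilde v_b+k_b\tilde v_a)+\sqrt{2\eta_0k_{\rm B}T}\,\tilde\xi_{ab}.\tag{2}$$

The pressure enforces incompressibility. The Gaussian noise has covariance $(\delta_{ac}\delta_{bd}+\delta_{ad}\delta_{bc}-\delta_{ab}\delta_{cd})L^2\delta_{\mathbf k+\mathbf k',0}\delta(t-t')$. This is the model used in [9]. All averages are taken in equilibrium.

We use the diagonal wavevectors $\mathbf k=(2\pi/L)(j,j)$, $j=0,1,\dots$, and define

$$S(\mathbf k,L)=\lim_{\tau\to\infty}\frac1{2\tau k_{\rm B}TL^2}\Big\langle\Big|\int_0^\tau dt\,\tilde\Pi_{xy}(\mathbf k,t)\Big|^2\Big\rangle.\tag{3}$$

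For $j=0$, this is $\eta_{\rm R}(L)$. For $j\ge1$, it is the stress viscosity $\eta_*(k,L)$. The momentum viscosity is the usual zero-frequency generalized viscosity [10],

$$\frac{\rho}{k^2\eta_{\rm M}(k,L)}=\int_0^\infty dt\,\frac{\langle\tilde{\mathbf v}(\mathbf k,t)\cdot\tilde{\mathbf v}(-\mathbf k,0)\rangle}{\langle|\tilde{\mathbf v}(\mathbf k)|^2\rangle}.\tag{4}$$

We take Eq. (4) as the definition of the quantity called $\eta_{\rm R}^{\rm FH}(k,\omega=0)$ in [9]. The limits $L\to\infty$ at fixed $k>0$ exist (Appendix B) and are denoted by $\eta_*(k)$ and $\eta_{\rm M}(k)$.

Each measurement has an infrared scale and a large logarithm,

$$k_0=\max(k,2\pi/L),\qquad \ell=\log(2\Lambda^2/k_0^2).\tag{5}$$

Our aim is to compare the measurements as $\ell\to\infty$, with $\eta_0$, $\rho$, $T$, and $\Lambda$ fixed.

## III. Main results

We assign to each measurement an effective wavenumber. Let $\theta_p$ be the polar angle of $\mathbf p$, and set

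$$I(h)=\frac1{2L^2}\sum_{\substack{\mathbf p+\mathbf q=\mathbf k\\p^2+q^2<h}}\frac{\sin^2(\theta_p+\theta_q-\phi)}{p^2+q^2}.\tag{6}$$

The sum runs over nonzero lattice vectors and becomes an integral for $L=\infty$. The angle is $\phi=0$ for $\eta_{\rm R}$ and $\eta_*$, and $\phi=\pi/2$ for $\eta_{\rm M}$. We define $k_{\rm eff}$ by

$$I(h)=\frac1{32\pi}\log\frac{2h}{k_{\rm eff}^2}+o(1),\qquad h\to\infty.\tag{7}$$

Thus $k_{\rm eff}$ depends only on the geometry of the measurement.

**Theorem.** *Fix any $\eta_0>0$ and $\epsilon>0$. Let $\eta$ and $\eta'$ be any two of the viscosities above, in equal or different boxes, finite or infinite. If the ratio of their infrared scales stays between fixed positive bounds, then*

$$\eta^2-\eta'^2=\frac{\rho k_{\rm B}T}{8\pi}\log\frac{k'_{\rm eff}}{k_{\rm eff}}+O(\ell^{-1/2+\epsilon}).\tag{8}$$

The effective wavenumbers of the three basic measurements are

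$$k_{\rm eff}=\begin{cases}e^{-1/4}k&\text{for }\eta_*(k),\\ e^{1/4}k&\text{for }\eta_{\rm M}(k),\\ 4\pi e^{-\chi}/L&\text{for }\eta_{\rm R}(L),\end{cases}\tag{9}$$

where $\chi=0.012307\ldots$ is the lattice constant in Eq. (E2). Equation (8) is proved in Appendices A–D, and Eq. (9) in Appendix E.

The first consequence is

$$\lim_{k\to0}\left[\eta_*(k)^2-\eta_{\rm M}(k)^2\right]=\frac{\rho k_{\rm B}T}{16\pi}.\tag{10}$$

The two viscosities become asymptotically equal, but their equality as functions of $k$ fails for every $\eta_0$. The correct matching is $\eta_*(k)\simeq\eta_{\rm M}(k/\sqrt e)$. The reason is geometrical. In axes parallel and perpendicular to $\mathbf k$, momentum relaxation is driven by the shear stress, whereas Eq. (3) measures the normal stress difference. Pairs of modes with wavenumbers of order $k$ distinguish these components.

The second consequence is that, for every $\lambda>0$,

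$$\lim_{L\to\infty}\left[\eta_*(2\pi\lambda/L)^2-\eta_{\rm R}(L)^2\right]=\frac{\rho k_{\rm B}T}{8\pi}\log\frac{\lambda_*}{\lambda},\qquad\lambda_*=2e^{1/4-\chi}=2.5366\ldots\tag{11}$$

Since both viscosities diverge, Eq. (11) proves that $\eta_*(2\pi\sqrt2/L)-\eta_{\rm R}(L)\to0$, which is the relation observed in [9]. It also shows that this holds for any $\lambda$. Only $\lambda_*$ matches the squares, while $\lambda=\sqrt2$ leaves the offset $0.0232\,\rho k_{\rm B}T$.

Summing Eq. (8) over successive doublings of the scale recovers, as a by-product, the leading law predicted in [2]:

$$\eta^2=\frac{\rho k_{\rm B}T}{8\pi}\log\frac\Lambda{k_0}+O(\ell^{1/2+\epsilon}).\tag{12}$$

At the cutoff, the same formulation gives, for every $\eta_0>0$,

$$\frac{0.0118\,\rho k_{\rm B}T\,\eta_0}{\eta_0^2+0.117\,\rho k_{\rm B}T}\le\eta_*(\Lambda)-\eta_0\le\frac{0.0188\,\rho k_{\rm B}T}{\eta_0}.\tag{13}$$

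See Appendix E for the derivation. Identifying $\eta_*(\Lambda)$ with $\eta_0$ therefore always overestimates the bare viscosity. For illustration, if the values $\rho k_{\rm B}T=0.75$ and $\eta_*(\Lambda)=0.28$ of [9] are attributed to this model, Eq. (13) requires $0.21<\eta_0<0.27$ or $\eta_0<0.07$.

## IV. Concluding remarks

We have shown that the three viscosities fall on one curve when plotted against $k_{\rm eff}$, with an error small enough to resolve the differences between them. Equations (10) and (11) involve neither $\eta_0$ nor $a_{\rm uv}$, so they can be tested without fitting.

That a one-loop calculation should fix the ratio of two scale parameters is familiar from asymptotically free field theories [11]. Here we prove it without assuming a perturbation expansion. Several tools come from earlier work. The continued fraction is that of [12], and its iterated estimation follows [13]. Diagram expansions with untouched spectator particles were used for $d\ge3$ in [6,14]. Obtaining decay of an inverse by polynomial approximation goes back to [15], and absorbing logarithmic losses by a wide separation of scales is an idea used in [8].

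The results concern Eqs. (1) and (2), and we have not derived them from Hamiltonian dynamics. A particle fluid also has sound modes, which contribute to the viscosity [3]. Our constants therefore need not apply to the compressible fluid simulated in [9]. The error in Eq. (8) decays slowly, with a prefactor that depends on $\eta_0$. The numbers in Eq. (13) are specific to the sharp cutoff.

## Appendix A: Viscosities as continued fractions

We set $\rho=k_{\rm B}T=1$, $\nu=\eta_0$, and $c=1/32\pi$. The letter $C$ denotes constants independent of $\ell$ and $L$.

Write $\tilde{\mathbf v}(\mathbf p)=iL(-\sin\theta_p,\cos\theta_p)u_p$. In equilibrium the $u_p$ are unit Gaussians with $u_{-p}=\bar u_p$. Define

$$X_\phi=\frac1{2L}\sum_{\mathbf p+\mathbf q=\mathbf k}\sin(\theta_p+\theta_q-\phi)\,u_pu_q.\tag{A1}$$

Then $\widetilde{v_xv_y}(\mathbf k)=LX_0$, and Eq. (1) reads $\dot u_k=-\nu k^2u_k-kX_{2\theta_k}+\text{noise}$.

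We identify Wick polynomials of degree $n$ with symmetric functions $\psi(\mathbf p_1,\dots,\mathbf p_n)$, called $n$-particle states. The backward generator is $\mathcal L=-\nu H+A-A^*$ (see also [5,6]). Here $H$ multiplies by the "energy" $\sum_ip_i^2$, and $A$ splits a parent into two daughters:

$$(A\psi)(\mathbf p_1,\dots,\mathbf p_{n+1})=\frac1{L\sqrt{n+1}}\sum_{i<j}V(\mathbf p_i,\mathbf p_j)\,\psi(\mathbf p_i+\mathbf p_j,\text{others}),\tag{A2}$$

with $V(\mathbf p,\mathbf q)=-|\mathbf p+\mathbf q|\sin(\theta_p+\theta_q-2\theta_{p+q})$. The remaining part is $-A^*$ because the truncated Euler flow preserves the Gaussian measure. Total momentum is conserved, and we fix it to $\mathbf k$. Then $H\ge k_0^2/n$ and $H\ge(2\pi/L)^2$.

For diagonal $\mathbf k\neq0$, incompressibility removes the viscous term from $\tilde\Pi_{xy}$. The mode $u_k$ is driven by $\tilde\xi_{yy}-\tilde\xi_{xx}$, so $\tilde\xi_{xy}(\mathbf k)$ is independent of the velocity field. Both conclusions also hold at $\mathbf k=0$. Hence

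$$S=\nu+\langle X_0,(-\mathcal L)^{-1}X_0\rangle.$$

Put $B=H^{-1/2}AH^{-1/2}$ and $J=B-B^*$, so that $-\mathcal L=H^{1/2}(\nu-J)H^{1/2}$. We first keep at most $N$ particles. All estimates are uniform in large $N$, and the truncation is removed in Appendix B. Eliminating sectors from the top gives self-adjoint operators

$$\Gamma_N=\nu,\qquad\Gamma_n=\nu+B^*\Gamma_{n+1}^{-1}B\ge\nu.\tag{A3}$$

All three viscosities take the form

$$\eta=\nu+\langle x,\Gamma_2^{-1}x\rangle,\qquad x=H^{-1/2}X_\phi.\tag{A4}$$

Indeed, Eq. (4) says $\eta_{\rm M}=\Gamma_1$, and $Bu_k=-H^{-1/2}X_{\pi/2}$. For $\eta_{\rm R}$, there is no one-particle state. For $\eta_*$, reflection in the diagonal leaves $X_0$ invariant and reverses $u_k$, so that state decouples.

## Appendix B: A priori bounds

Define the scale operator $s=\max\{0,\log(2\Lambda^2/H)\}$. When two measurements are compared, we use one value of $\ell$ for both, so that $s\le\ell+\log n+C$. We take $\epsilon$ small and $\ell$ large. A quantity is *negligible* if it is smaller than every power of $1/\ell$.

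### 1. One step of the continued fraction

Let either $g(s)=1_{s>b}$ and $\hat g=1$, or $g(s)=\hat g(s)=(s_0+s)^{-a}$ with $s_0\ge4$ and $0\le a\le1$. We claim that, as quadratic forms on $n$-particle states,

$$\pm\Big[B^*g(s)B-c\int_0^sg(s')\,ds'\Big]\le Cn^{3/2}\hat g(s).\tag{B1}$$

Suppose a parent $\mathbf p$ splits into $\mathbf r$ and $\mathbf p-\mathbf r$. The new energy $h$ satisfies

$$3h\ge H+r^2,\tag{B2}$$

and $g$ evaluated at energy $h$ is at most $C\hat g\,(1+r^2/H)^{1/4}$. By Eq. (A2), $\langle B\psi,gB\psi\rangle$ is a double sum over daughter pairs $\pi,\pi'$.

The terms $\pi=\pi'$ give multiplication by $\sum_i(p_i^2/H)\Sigma(\mathbf p_i)$, where

$$\Sigma(\mathbf p)=\frac1{2L^2}\sum_{\mathbf r}\sin^2(\theta_r+\theta_{p-r}-2\theta_p)\,\frac gh.$$

The region $r\le C\sqrt H$ contributes $O(\hat g)$. Outside it, replace $h$ by $2r^2$, $\theta_{p-r}$ by $\theta_r+\pi$, and the sum by an integral. The error per term is at most $C(\sqrt H/r)g/h$, apart from layers of width $O(\sqrt H)$ at the cutoff and at the jump of $g$. These errors sum to $O(\hat g)$. The integral equals $c\int_0^sg+O(\hat g)$.

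For $\pi\ne\pi'$, choose $i\in\pi\setminus\pi'$ and $i'\in\pi'\setminus\pi$. Bound the product of the two amplitudes by

$$2|a_\pi a_{\pi'}|\le\frac{p_{i'}}{p_i}|a_\pi|^2+\frac{p_i}{p_{i'}}|a_{\pi'}|^2.$$

At fixed $\pi$, the sum of $p_{i'}$ over $\pi'$ is at most $n^{3/2}\sqrt H$. The daughter sum obeys $L^{-2}\sum_{\mathbf r}g/(hr)\le C\hat g/\sqrt H$. These terms are therefore bounded by $Cn^{3/2}\hat g$, which proves Eq. (B1). In particular, $\|B\|^2\le C(\ell+n^{3/2})$ on the $n$-particle sector.

### 2. Size of $\Gamma_n$

Set $a=1/2-\epsilon$, $s_0=(\log\ell)^2$, $y=s_0+s$, and $\gamma_0=\nu s_0^{-a}/3$. Suppose that $\Gamma_{n+2}\ge\gamma y^a$, with $\gamma\le\gamma_0$ and $n=O(\log\ell)$. Inversion reverses operator inequalities, so Eqs. (A3) and (B1) give

$$\Gamma_{n+1}\le\nu+\frac{c(y^{1-a}-s_0^{1-a})}{\gamma(1-a)}+\frac{Cn^{3/2}}{\gamma y^a}\le\frac{c\,y^{1-a}}{\gamma(1-a)},$$

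$$\Gamma_n\ge\nu+\frac{1-a}a\gamma(y^a-s_0^a)-Cn^{3/2}\gamma y^{a-1}\ge\frac{1-a}a\gamma y^a.$$

The last step in each line uses $n^{3/2}\ll s_0$ and $\gamma\le\gamma_0$.

The trivial bound $\Gamma_n\ge\nu$ allows us to start from $\gamma=\gamma_0/\ell$. Since $(1-a)/a>1$, we reach $\gamma_0$ after $O(\log\ell)$ iterations. Thus, for $n\le4$,

$$\gamma_0y^a\le\Gamma_n\le Cy^{1-a}/\gamma_0.\tag{B3}$$

### 3. Polynomial approximation

For $n\le4$, $\Gamma_n^{-1}$ is the $n$-particle block of $(\nu-J)^{-1}$, with $J$ restricted to sectors of at least $n$ particles. On the next $m$ sectors, $J$ is skew-adjoint with norm at most $\beta=C(\ell^{1/2}+m^{3/4})$. For even $m$, define

$$R(z)=\frac{T_m(iz/\beta)}{T_m(i\nu/\beta)},\qquad P(z)=\frac{1-R(z)}{\nu-z},$$

where $T_m$ is the Chebyshev polynomial. Then $P$ is a polynomial whose coefficients are bounded by $C^m$, and $(\nu-J)^{-1}-P(J)=(\nu-J)^{-1}R(J)$. Acting on an $n$-particle state, $R(J)$ reaches only the next $m$ sectors. Therefore

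$$\|\Gamma_n^{-1}-P(J)_{nn}\|\le\frac1{\nu\cosh[m\,\operatorname{arsinh}(\nu/\beta)]}.\tag{B4}$$

The same approximation holds for the untruncated generator, whose dissipation inequality gives $\|H^{1/2}(-\mathcal L)^{-1}H^{1/2}\|\le1/\nu$. Letting $m\to\infty$ justifies the limit $N\to\infty$.

At fixed $k>0$, Eq. (B4) is uniform in $L$. Each term of $\langle x,P(J)x\rangle$ is a Riemann sum of a bounded, piecewise continuous function. This proves that $\eta_*(k)$ and $\eta_{\rm M}(k)$ exist.

From now on, $m$ is an even integer close to $\ell^{1/2+\epsilon}$, which makes Eq. (B4) negligible. We also set

$$W=\ell^{1/2+2\epsilon}.$$

The letter $Z$ denotes any factor $\exp[O(m\log\ell)]$. For every fixed $\alpha>0$, $Ze^{-\alpha W}$ is negligible.

## Appendix C: Separation of scales

Let $\ell/2\le b\le\ell-2W$ and $Q=1_{s\le b}$. An operator identity "on" a range of $s$ means that both sides are projected onto that range. We prove two statements:

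$$\|1_{s\ge b+W}\,\Gamma_n^{-1}Q\|\ \text{ is negligible for }2\le n\le4,\tag{C1}$$

and, up to negligible errors,

$$B^*Q\Gamma_{n+1}^{-1}QB=\sigma(b)\ \text{ on }s\ge b+W\ \ (n=2,3),\qquad\langle Qx,\Gamma_2^{-1}Qx\rangle=\sigma(b).\tag{C2}$$

At the chosen $\ell$, the number $\sigma(b)$ is independent of $n$, $\mathbf k$, $L$, and $\phi$.

### 1. Bounds on diagrams

By Eq. (B4), it suffices to treat products of fewer than $m$ factors $B$ and $B^*$ that return to the initial sector and never go below it. A matrix element between $\psi$ and $\psi'$ is a sum of at most $Z$ diagrams. Each diagram is a sequence of states, with energies $H_0,H_1,\dots$, linked by splittings and mergings. A vertex carries the factor $V/(L\sqrt{H_{i-1}H_i})$.

Since $V^2$ is at most the energy of the adjacent state with fewer particles, the product of vertex factors is bounded by $\sqrt{F_+F_-}$, where

$$F_+=\prod_{\rm splittings}\frac1{L^2H_{\rm after}},\qquad F_-=\prod_{\rm mergings}\frac1{L^2H_{\rm before}}.$$

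By the Cauchy–Schwarz inequality, a diagram is at most

$$\Big(\sum|\psi|^2F_+\Big)^{1/2}\Big(\sum|\psi'|^2F_-\Big)^{1/2}.$$

Fix the initial momenta, and take one daughter momentum $\mathbf r$ at each splitting as a loop variable. Line momenta are combinations of the initial momenta and loop variables with coefficients $0,\pm1$. Sum the loop variables from last to first. By Eq. (B2), each gives at most $C\ell$, so $\sum F_+\le Z$. Reading the diagram backward gives $\sum F_-\le Z$. Consequently, a set of momentum configurations is negligible if either its $F_+$ weight or its $F_-$ weight is at most $Ze^{-\alpha W}$.

### 2. Derivation of Eq. (C1)

For every state $i$ of such a diagram, we claim that

$$\sum F_+H_i^{-1/2}\le ZH_0^{-1/2}.\tag{C3}$$

Suppose first that no line of state $i$ depends on a loop variable. Consider the diagram up to that state. A connected component cannot have two outgoing lines, since momentum could be pushed along a path between them. Every component has an incoming line, and the particle number has not decreased. Each component therefore has exactly one incoming and one outgoing line, and $H_i=H_0$.

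Otherwise, choose a line of state $i$ that depends on loop variables. Let $\mathbf r$ be the last of these, created at vertex $j\le i$. Then $H_i^{1/2}\ge|\mathbf r+\mathbf r_0|>0$, where $\mathbf r_0$ depends only on earlier momenta. After summing the later variables, use

$$\frac1{L^2}\sum_{\mathbf r\ne-\mathbf r_0}\frac1{(H_{j-1}+r^2)|\mathbf r+\mathbf r_0|}\le CH_{j-1}^{-1/2}.$$

Repeating the argument at state $j-1$ proves Eq. (C3). Transitions from $s\le b$ to $s\ge b+W$ thus have $F_+$ weight at most $Ze^{-W/2}$, which gives Eq. (C1).

### 3. Derivation of Eq. (C2)

Put $\kappa^2=2\Lambda^2e^{-b}$ and $\delta=e^{-W/2}$. The external momenta and the lattice spacing are at most $\delta\kappa$. The first and last intermediate states have energy at least $\kappa^2$.

*Low-energy intermediate states.* Apply Eq. (C3) starting from the first intermediate state. Configurations with some intermediate $H_i<2\delta\kappa^2$ have weight at most $Z\delta^{1/2}$. We may therefore insert $\prod_i\zeta(H_i/\delta\kappa^2)$, where $\zeta$ is a fixed Lipschitz function rising from $0$ on $[0,1]$ to $1$ on $[2,\infty)$.

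*Spectators.* The first vertex splits one particle $\mathbf q$ and leaves $n-1$ spectators. If a spectator later splits, its vertex gains a factor $\delta\kappa/\sqrt{\delta\kappa^2}=\delta^{1/2}$. If it merges, choose its momentum as the loop variable of that merging in $F_-$. The corresponding sum is at most $C(\delta\kappa)^2/(\delta\kappa^2)=C\delta$. All diagrams that touch a spectator are therefore negligible.

By Wick's theorem, the remaining diagrams give multiplication by $\sum_i(q_i^2/H)\,D(\mathbf q_i,E_i)$. Here $D$ is the sum of the one-particle diagrams, with the spectator energy $E_i\le\delta^2\kappa^2$ added to each intermediate energy. Its two outer vertices contain $\sin(\theta_p+\theta_{p'}-\phi)$ with $\phi=2\theta_q$, where $\mathbf p,\mathbf p'$ are the daughters at that vertex. The expression $\langle Qx,\Gamma_2^{-1}Qx\rangle$ is the same sum, with $\mathbf q=\mathbf k$, $E=0$, and the given $\phi$.

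*Removal of the external scales.* Keeping $\phi$ fixed, we set $\mathbf q=0$ and $E=0$ and replace the loop sums by integrals. Each line momentum moves by at most $Cm\delta\kappa$.

Every internal line depends on a loop variable. Indeed, each intermediate state of $D$ has at least two lines, so no internal line disconnects the diagram. Call a configuration exceptional if some internal momentum has magnitude within $O(\delta^{3/4}\kappa)$ of $0$, $\kappa/\sqrt2$, or $\Lambda$. This confines the last loop variable of that line to a disk or annulus of that width. Its denominator is at least $(\delta\kappa^2+r^2)/2$, so its sum or integral is $O(\delta^{1/4})$. Exceptional configurations are negligible.

On all other configurations, the sharp cutoffs do not change. Angles change by $O(m\delta^{1/4})$, as do the relative sizes of momenta and energies. The integrand changes by at most $Cm^2\delta^{1/4}\sqrt{F_+F_-}$, which is again negligible.

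The resulting integral contains no $n$, $\mathbf k$, or $L$. Rotating all loop momenta shifts $\phi$ and changes nothing else, so it is also independent of $\phi$. We call it $\sigma(b)$. Since $\sum_iq_i^2/H=1$, Eq. (C2) follows.

## Appendix D: Derivation of Eq. (8)

Write $O^*(\ell^\alpha)$ for $O(\ell^{\alpha+C\epsilon})$, with $C$ an absolute constant, and omit negligible terms. We use two rules, for $\ell-8W\le b\le\ell-2W$.

*Elimination.* If $\Gamma_{n+1}^{-1}=g(s)+O(\Delta)$ on $s>b-W$, then

$$\Gamma_n=\nu+\sigma(b)+B^*1_{s>b}\,g(s)B+O(W\Delta)\quad\text{on }s\ge b+W.\tag{D1}$$

To see this, insert $1=Q+1_{s>b}$ on both sides of $\Gamma_{n+1}^{-1}$ in Eq. (A3). The $QQ$ term is $\sigma(b)$ by Eq. (C2). In the mixed terms, Eq. (C1) removes the range $s\le b-W$. We can then replace $\Gamma_{n+1}^{-1}$ by $g(s)$, which has no mixed terms. The error is $O(W\Delta)$, because Eq. (B1) gives $\|1_{s>b-W}B\|^2=O(W)$. The same rule applies to Eq. (A4), with $x$ in place of $B$.

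*Inversion.* If $\Gamma_n=f(s)+O(\Delta)$ on $s\ge b$, with $f\ge f_{\min}\gg\Delta$, then

$$\Gamma_n^{-1}=1/f(s)+O(\Delta/f_{\min}^2)\quad\text{on }s\ge b+W.\tag{D2}$$

Indeed, for $\psi$ supported on $s\ge b+W$, Eq. (C1) confines $\Gamma_n^{-1}\psi$ to $s\ge b$. Since $\|\Gamma_n\|\le C\ell$, it suffices to invert the projection of $\Gamma_n$ onto that range.

We now apply Eq. (D1) three times. Set $b_n=\ell-(3n-1)W$ and $\nu_n=\nu+\sigma(b_n)$ for $n=1,2,3$.

First, Eq. (B3) allows $g=0$ and $\Delta=O^*(\ell^{-1/2})$. Thus, for $n=2,3$ and each allowed $b$,

$$\Gamma_n=\nu+\sigma(b)+O^*(1)\quad\text{on }s\ge b+W.$$

Evaluate this on a two-particle state with $s=\ell+O(1)$. It shows that $\nu_1,\nu_2,\nu_3$ agree within $O^*(1)$. By Eq. (B3), they lie between $\ell^{1/2-C\epsilon}$ and $\ell^{1/2+C\epsilon}$. Inversion then gives $\Gamma_3^{-1}=1/\nu_3+O^*(\ell^{-1})$ on $s\ge b_2-W$.

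Second, Eqs. (D1) and (B1) give

$$\Gamma_2=f(s)+O^*(\ell^{-1/2})\quad\text{on }s\ge b_2+W,\qquad f(s)=\nu_2+\frac{c(s-b_2)}{\nu_3}.$$

Hence $\Gamma_2^{-1}=1/f(s)+O^*(\ell^{-3/2})$ on $s\ge b_1-W$.

Third, applying Eq. (D1) to Eq. (A4) gives

$$\eta=\nu_1+\langle x,1_{s>b_1}f(s)^{-1}x\rangle+O^*(\ell^{-1}).\tag{D3}$$

Neither $\nu_1$ nor $f$ depends on the measurement.

In the range $s>b_1$, the spectral measure of $H$ in the state $x$ is $dI(h)$. The sum-to-integral comparison of Appendix B shows that $k_{\rm eff}/k_0$ is bounded above and below. It also shows that the remainder in Eq. (7) is $O(k_0/\sqrt h)$, uniformly in $j$. Since $(1/f)'=O^*(\ell^{-3/2})$, integration by parts turns Eq. (D3) into

$$\eta=\nu_1+c\int_{b_1}^{\log(4\Lambda^2/k_{\rm eff}^2)}\frac{ds}{f(s)}+O^*(\ell^{-1}).$$

On this range $f=\nu_1+O^*(1)$. For two measurements, therefore,

$$\eta-\eta'=\frac{2c}{\nu_1}\log\frac{k'_{\rm eff}}{k_{\rm eff}}+O^*(\ell^{-1}),\qquad\eta+\eta'=2\nu_1+O^*(1).$$

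Multiplying, using $4c=1/8\pi$, and renaming $\epsilon$ proves Eq. (8). The estimates are uniform in $j$, so they include $L=\infty$.

## Appendix E: Derivation of Eqs. (9) and (13)

For $L=\infty$, regard momenta as complex numbers with $\mathbf k$ on the real axis, and write $p,q=k(1\pm z)/2$. The energy of the pair is $k^2(1+|z|^2)/2$. With $\alpha=\arg(1-z^2)$, the numerator in Eq. (6) is $\cos^2\alpha$ for $\eta_*$ and $\sin^2\alpha$ for $\eta_{\rm M}$.

Expand $e^{2i\alpha}=(1-z^2)/(1-\bar z^2)$ in a geometric series. Its angular mean is $1-|z|^4$ for $|z|<1$ and zero for $|z|>1$. Hence, for $h\ge k^2$,

$$I(h)=\frac1{32\pi^2}\int_{|z|^2<2h/k^2-1}d^2z\,\frac{1\pm\cos2\alpha}{1+|z|^2}=c\Big[\log\frac{2h}{k^2}\pm\frac12\Big].\tag{E1}$$

The upper sign belongs to $\eta_*$. This gives the first two lines of Eq. (9).

For $\eta_{\rm R}$, put $M^2=hL^2/8\pi^2$. Then

$$I(h)=\frac1{16\pi^2}\sum_{0<|\mathbf n|<M}\frac{4n_x^2n_y^2}{|\mathbf n|^6}.$$

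Extend the disk to the strip $|n_x|<M$, and use Poisson summation in $n_y$ with

$$\int dy\,\frac{4n^2y^2e^{2\pi ily}}{(n^2+y^2)^3}=\frac\pi{2n}(1+u-u^2)e^{-u},\qquad u=2\pi n|l|.$$

As $M\to\infty$, the added region contributes $-\int_0^{2\pi}d\theta\,\sin^22\theta\,\log|\cos\theta|=\pi(\log2-1/4)$. The disk sum is therefore $\pi(\log M+\chi)+o(1)$, with

$$\chi=\gamma_{\rm E}-\log2+\frac14+2\sum_{n,l\ge1}\frac{(1+u-u^2)e^{-u}}n=0.012307\ldots,\tag{E2}$$

where $\gamma_{\rm E}$ is Euler's constant. The terms with $nl\le3$ give the digits shown. This proves the last line of Eq. (9).

Finally, take $k=\Lambda$ and $L\to\infty$. The allowed pairs include those with energy below $\Lambda^2$, and none has energy above $2\Lambda^2$. Equation (E1) gives

$$0.0118<c(\log2+\tfrac12)\le\|x\|^2\le c(\log4+\tfrac12)<0.0188.$$

On two-particle states, $B$ is a sum over three daughter pairs, so $\|B\|^2$ is at most three times the supremum of $\Sigma$ in Appendix B with $g=1$. The three-particle energy is at least $\Lambda^2/3+2r^2$, where $r\le\Lambda$ is half the relative momentum of the daughters. Thus

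$$\|B\|^2\le\frac32\int_{r\le\Lambda}\frac{d^2r}{(2\pi)^2}\frac1{\Lambda^2/3+2r^2}=\frac{3\log7}{16\pi}<0.117.$$

Equation (A3) now gives $\nu\le\Gamma_2\le\nu+0.117/\nu$. Substituting into Eq. (A4) and restoring units yields Eq. (13).
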